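\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=22mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setup}[thm]{Setup}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Pj}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\eps}{\epsilon}
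\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\title[Polarized log Calabi--Yau fibrations with arbitrary coefficients]{Boundedness of polarized log Calabi--Yau fibrations with arbitrary coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For fixed dimension and $\eps>0$, we prove boundedness of $\eps$-lc log Calabi--Yau fibrations in which the base, the log canonical divisor on the base, and a relative polarization on the general fiber all have bounded degree. The boundary may have arbitrary real coefficients, the fibers may be irregular, and the pair may be a generalized pair whose nef part has unbounded Cartier index. The problem goes back to a conjecture of Birkar and Hacon. It had been solved for ordinary pairs with coefficients in a fixed finite rational set, while for arbitrary coefficients only boundedness in codimension one was known. We also show that a bounded multiple of a relatively ample polarization becomes very ample of bounded degree after a vertical correction.
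\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

All varieties are defined over $\C$. An \emph{integral divisor} is a $\Q$-Cartier Weil divisor with integer coefficients; it need not be effective or Cartier.

A fibration whose base and general fiber lie in bounded families can still have unbounded total space. Elliptic surfaces over a fixed curve display two reasons: the degree of the canonical divisor can grow, and so can the least degree of a multisection. For a log Calabi--Yau fibration $(X,B)\to Z$ with $\eps$-lc singularities, one expects that these are the only obstructions. Birkar proved this for fibrations of Fano type, with no condition on the coefficients of $B$ \cite{BirFT}. The general problem originates in a conjecture of Birkar and Hacon, first made for $B=0$; see the introductions of \cite{JJZ,Zhu}.

Fibrations over curves were treated by Hashizume and Hattori \cite{HH}. Over bases of any dimension, Jiang, Jiao and Zhu proved boundedness in codimension one, both for coefficients in a fixed finite rational set and for arbitrary coefficients \cite[Theorems~1.4 and~1.5]{JJZ}. They obtained actual boundedness when the coefficients lie in a fixed finite rational set and the general fiber has irregularity zero \cite[Theorem~1.7]{JJZ}. Haoran Zhu then removed the assumption on the irregularity, keeping the finite set of coefficients \cite{Zhu}. Both proofs bound a map from $Z$ to a moduli space of the pairs $(F,B|_F)$. When the coefficients can tend to zero, these pairs no longer have a moduli space of finite type.

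We prove boundedness with no condition on the coefficients, and for generalized pairs. The terminology is recalled in Section~\ref{sec:preliminaries}.

\begin{alphthm}[Boundedness of polarized fibrations]\label{thm:main}
Fix positive integers $d,r,v$ and $0<\eps<1$. Consider projective $\eps$-lc generalized pairs $(X,B,\bM)$ of dimension $d$, together with a contraction $f\colon X\to Z$, a very ample divisor $H$ on $Z$, and an integral divisor $A$ on $X$. Put $z=\dim Z$, and assume that
\begin{enumerate}
\item $K_X+B+\bM_X\sim_\R f^*N$ for an $\R$-Cartier divisor $N$ on $Z$;
\item $H^z\le r$ and $N\cdot H^{z-1}\le r$, if $z>0$;
\item $A$ is nef and big over $Z$, and $\vol(A|_F)\le v$ for a general fiber $F$.
\end{enumerate}
There is $m=m(d,r,v,\eps)$ such that $X$ carries a very ample divisor $L$ with $L^d\le m$ and $L-f^*H$ ample. In particular, the varieties $X$ and the morphisms $f$ form bounded families.

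For every fixed $\delta>0$, the pairs $(X,\Delta)$ with $0\le\Delta\le B$ and all nonzero coefficients of $\Delta$ at least $\delta$ are log bounded.
\end{alphthm}

Ordinary pairs are the case $\bM=0$. The second inequality in (2) follows from the first when $H-N$ is pseudo-effective. Thus the theorem includes the weak fibrations of \cite{JJZ,Zhu}, whereas \cite[Theorem~1.5]{JJZ} requires $H-N$ to be ample. Nothing is assumed about the irregularity of $F$ or about Cartier indices. In general $B$ cannot be exchanged for a klt boundary with coefficients in a fixed finite set; see Remark~\ref{rem:halphen}.

\begin{cor}[Anti-nef log canonical divisors and big polarizations]\label{cor:variants}
Fix $d,r,v,\eps$ as above.
\begin{enumerate}
\item Let $(X,B)$ be a projective $\eps$-lc pair of dimension $d$ with rational boundary. Let $f\colon X\to Z$ be a contraction and $H$ a very ample divisor with $H^{\dim Z}\le r$, such that $f^*H-(K_X+B)$ is nef. If some integral divisor satisfies condition~(3) of Theorem~\ref{thm:main}, then $X$ belongs to a bounded family.
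\item If condition~(3) of Theorem~\ref{thm:main} is replaced by $0<\vol(A|_F)\le v$, then the varieties $X$ are bounded up to isomorphism in codimension one.
\end{enumerate}
\end{cor}

The proof uses no moduli space. We modify $A$ by vertical divisors until all effective divisors in its $\Q$-linear system have log canonical threshold bounded from below. Suppose first that $Z$ is $\Q$-factorial and that no divisor of $X$ is mapped to codimension at least two. Let $R$ be the rank of $\cE=f_*\cO_X(A)$. Viehweg's fiber product method \cite{Vie} and an argument of Popa and Schnell \cite{PS} control the positivity of
\[
 RA-f^*\det\cE
\]
from both sides, up to bounded multiples of $f^*H$. This gives a birational model of bounded degree on which the positive part of the crepant boundary has bounded degree. The support of that boundary is unbounded, and its coefficients can be negative. Jiao's discrepancy estimate for minimal modifications \cite[Theorem~A]{Jiao} applies in this situation and gives the threshold bound.

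In general the determinant lives on a birational model of $Z$, and subtracting it changes the ample model of $A$ over $Z$. We add it back only in part. After a bounded correction, it is a nonnegative combination of free divisors of bounded degree, and the coefficients can be truncated at a bounded value without changing the ample model. The original polarization therefore survives on the generic fiber.

\begin{alphthm}[A bounded extension of the polarization]\label{thm:polarization}
In Theorem~\ref{thm:main}, suppose that $A$ is ample over $Z$. After increasing $m$, one can choose $L$ so that $L\sim m'A$ on the generic fiber of $f$, for an integer $1\le m'\le m$.
\end{alphthm}

Section~\ref{sec:preliminaries} states the results that we quote and explains how a threshold bound yields boundedness. Section~\ref{sec:thresholds} derives threshold bounds from intersection numbers over a general curve in the base. These numbers are bounded in Section~\ref{sec:determinant}. Section~\ref{sec:base} treats the modifications of the base, and Section~\ref{sec:boundedness} completes the proofs.

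\section{Preliminaries}\label{sec:preliminaries}

Our general references are \cite{KM,Laz}, and \cite{BZ} for generalized pairs. A \emph{contraction} is a morphism $f$ of normal projective varieties with $f_*\cO=\cO$. A prime divisor is \emph{$f$-exceptional} if its image has codimension at least two.

\subsection{Generalized pairs and thresholds}

\begin{defn}[Generalized pairs]
A \emph{generalized pair} $(X,B,\bM)$ consists of a normal projective variety, an $\R$-divisor $B\ge0$, and a b-divisor $\bM$, such that $K_X+B+\bM_X$ is $\R$-Cartier. We require $\bM$ to be a nonnegative real combination of b-divisors represented by nef Cartier divisors on birational models. For a \emph{sub-pair} we drop the condition $B\ge0$. The pair is \emph{rational} if all these coefficients are rational.

On a log resolution $p\colon W\to X$ to which $\bM$ descends, write $K_W+B_W+\bM_W=p^*(K_X+B+\bM_X)$. The log discrepancy of a prime divisor $E\subset W$ is $a(E,X,B,\bM)=1-\operatorname{coeff}_EB_W$. The terms lc, klt and $\eps$-lc refer to these numbers, also for sub-pairs.
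\end{defn}

\begin{notation}[Bounds and thresholds]
A number is \emph{bounded} if it has an upper bound depending only on the constants fixed in the statement at hand. It is \emph{uniformly positive} if it is positive and its inverse is bounded. We write $D_1\preceq D_2$ if $D_2-D_1$ is $\Q$-linearly equivalent to an effective divisor, and $D_1\ll D_2$ if $D_1\preceq cD_2$ for a bounded $c>0$.

For a rational klt generalized pair and a $\Q$-Cartier divisor $L\succeq0$, put
\[
 \alpha(L)=\sup\{t\ge0:(X,B+tD,\bM)\text{ is lc for all }0\le D\sim_\Q L\}.
\]
For $t<\alpha(L)$ these pairs are klt. If $L_1\preceq cL_2$, then $\alpha(L_1)\ge\alpha(L_2)/c$.
\end{notation}

\begin{setup}\label{setup}
Fix $d,r,\eps$. Let $(X,B,\bM)$ be a rational $\eps$-lc generalized pair of dimension $d$, let $f\colon X\to Z$ be a contraction, and let $H$ be very ample on $Z$. Put $z=\dim Z$ and $n=d-z$. Assume
\[
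 K_X+B+\bM_X\sim_\Q f^*N,\qquad H^z\le r,\qquad H-N\text{ ample}.
\]
Pullbacks of $H$ and $N$ are denoted by the same letters, and $F$ is a general fiber. If $z\ge1$, a \emph{general curve} $C\subset Z$ is an intersection of $z-1$ general members of $|H|$, and $X_C=f^{-1}(C)$. For fixed $v$, a \emph{polarization} is an integral divisor $A$, nef and big over $Z$, with $\vol(A|_F)\le v$.
\end{setup}

\begin{lem}[Passage to ordinary pairs]\label{lem:perturb}
Let $(X,B,\bM)$ be a rational klt generalized sub-pair and $L$ a big $\Q$-Cartier divisor. For every sufficiently small rational $\eta>0$ there is a $\Q$-divisor $\Delta\ge B$ with $K_X+\Delta\sim_\Q K_X+B+\bM_X+\eta L$ and
\[
 \tfrac12a(E,X,B,\bM)\le a(E,X,\Delta)\le a(E,X,B,\bM)
\]
for every prime divisor $E$ over $X$.
\end{lem}
\begin{proof}
On a resolution as above write $p^*L\sim_\Q G_1+G_2$, with $G_1$ ample and $G_2\ge0$. For small $\eta$, the sub-pair $(W,B_W+2\eta G_2)$ is klt. It remains klt after adding $2G$, where $0\le G\sim_\Q\bM_W+\eta G_1$ is general with small coefficients. The sub-pair $(W,B_W+\eta G_2+G)$ is crepant to its pushforward $(X,\Delta)$, and the inequalities follow.
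\end{proof}

The lemma transfers the usual theorems on klt pairs \cite{KM,BCHM} to a rational klt generalized pair of dimension $d$. Write $\Omega=K_X+B+\bM_X$. We use the following consequences.
\begin{enumerate}
\item[(a)] Small $\Q$-factorializations exist, and any finite set of exceptional divisors of log discrepancy at most one is the set of exceptional divisors of a $\Q$-factorial model \cite[Corollary~1.4.3]{BCHM}.
\item[(b)] If $\Omega$ is big over a projective variety $T$, it has a good minimal model and an ample model over $T$. Take for $L$ the sum of $\Omega$ and a sufficiently ample divisor from $T$.
\item[(c)] Let $X\to T\to S$ be morphisms of projective varieties and $D$ a Cartier divisor on $T$, ample over $S$. If $\Omega$ is nef over $T$, then $\Omega+2dD$ is nef over $S$. Take $L$ ample, use the bound $2d$ for the length of an extremal ray, and let $\eta\to0$.
\item[(d)] In Setup~\ref{setup}, a polarization $A$ is semiample over $Z$. Take $L=A+\lambda H$ with $\lambda$ large and apply the base point free theorem.
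\end{enumerate}

\subsection{Quoted results}

\begin{thm}[{Jiao \cite[Theorem~A]{Jiao}}]\label{thm:jiao}
Fix $d\ge2$, $k$ and $\eps$. Let $g\colon V\to\Pj^d$ be a projective birational morphism and $(V,\Gamma)$ an $\eps$-lc pair, with $K_V+\Gamma$ nef over $\Pj^d$ and $\deg g_*\Gamma\le k$. There is a uniformly positive $\delta$ such that $a(E,V,\Gamma)\ge\delta\,a(E,\Pj^d,0)$ for all $E$.
\end{thm}

\begin{thm}[Birkar]\label{thm:birkar}
Fix $d,r,v,\eps$, and let $X$ be projective of dimension $d$.
\begin{enumerate}
\item \cite[Theorem~1.1]{BirPol} If $X$ is $\eps$-lc, $A$ is a nef and big integral divisor, and $A-K_X$ is pseudo-effective, then $|m_0A|$ defines a birational map for a bounded $m_0\ge1$.
\item \cite[Theorem~1.8]{BirBAB} If $(X,\Delta)$ is $\eps$-lc, $H$ is very ample with $H^d\le r$, and $H-\Delta$ is pseudo-effective, then $\alpha(H)$ is uniformly positive.
\item \cite[Theorems~1.2 and~1.3]{BirFT} In Setup~\ref{setup}, suppose that $\bM=0$ and $f$ is birational. Then $X$, together with the components of $B$ of coefficient at least $1/2$, is log bounded.
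\item \cite[Theorem~1.9 and its generalized version in Section~10]{BirFib} In Setup~\ref{setup}, suppose that a polarization exists. Then the generalized pair $(Z,B_Z,\bN)$ given by the canonical bundle formula is $\delta$-lc for a uniformly positive $\delta$.
\end{enumerate}
\end{thm}

The pair in (4) is a rational generalized pair by \cite[Theorem~1.4]{Fil}. It satisfies $K_Z+B_Z+\bN_Z\sim_\Q N$, and by definition
\begin{equation}\label{eq:discriminant}
 a(\zeta,Z,B_Z,\bN)=\min\bigl\{a(E,X,B,\bM)/e:\ \ord_E|_{\C(Z)}=e\ord_\zeta,\ e>0\bigr\}.
\end{equation}

We also use Siu's inequality \cite[Theorem~2.2.15]{Laz}: if $D_1,D_2$ are nef on a variety of dimension $k$ and $D_1^k>kD_1^{k-1}D_2$, then $D_1-D_2$ is big.

\subsection{Degrees and crepant models}

\begin{lem}[Comparison with a hyperplane section]\label{lem:degree}
Let $H$ be very ample on a normal projective variety $Z$ of dimension $z\ge1$, and let $D$ be a $\Q$-divisor of degree $k=D\cdot H^{z-1}$. If $D\ge0$, then $D\preceq kH$. If $D$ is $\Q$-Cartier and nef, then $kH-D$ is nef. Moreover $|K_Z+(z+1)H|\ne\emptyset$.
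\end{lem}
\begin{proof}
Take a finite projection $\tau\colon Z\to\Pj^z$, and let $S\subset Z$ be a subvariety of codimension $i$. Since $\Pj^z$ is smooth and $\tau$ is finite, $\tau^*[\tau(S)]$ is an effective cycle containing $S$ with multiplicity at least one \cite[Chapters~7 and~8]{Ful}. Its class is $(\deg\tau(S))H^i$, and $\deg\tau(S)\le H^{z-i}\cdot S$. For divisors $S$ this proves the first assertion. For curves $S$ it gives $D\cdot S\le k(H\cdot S)$ when $D$ is nef. The ramification divisor of $\tau$ lies in $|K_Z+(z+1)H|$.
\end{proof}

\begin{lem}[Crepant models]\label{lem:crepant}
In Setup~\ref{setup}, suppose that $f$ is birational. Then $X$ has a very ample divisor $L$ such that $L^d$ is bounded, $L-H$ is ample, and $L\ll H$.
\end{lem}
\begin{proof}
Apply Lemma~\ref{lem:perturb} with the big divisor $f^*H$, and add one half of a general member of $|f^*H|$ to the boundary. Theorem~\ref{thm:birkar}(3), with $2H$ in place of $H$, gives a very ample $L_0$ with $L_0^d$ and $L_0^{d-1}\cdot H$ bounded. By Lemma~\ref{lem:degree}, a bounded multiple $L$ of $L_0$ has $L-H$ ample. Then $H^{d-1}\cdot L\le L^d$ and $H^d\ge1$, so Siu's inequality gives $L\ll H$.
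\end{proof}

\subsection{From thresholds to boundedness}

The next estimate for local volumes is standard; compare \cite{BJ}, and see \cite{HQZ} for its use in bounding Cartier indices.

\begin{lem}[Volume and Cartier index]\label{lem:index}
Let $(X,B,\bM)$ be a rational klt generalized pair of dimension $d$, and let $L$ be ample with $L^d\ge1$ and $\alpha(L)\ge t>0$. Then $L^d$, and the Cartier index of any integral divisor at any point, are at most $(2d/t)^d$.
\end{lem}
\begin{proof}
Lemma~\ref{lem:perturb} gives a klt pair $(X,\Delta)$ for which $\alpha(L)\ge t/2$. Let $w$ be a valuation of finite log discrepancy $a(w)$, centered at a closed point $x$. If $\lambda^d\vol(w)<L^d$, a count of sections gives $0\le D\sim_\Q L$ with $w(D)\ge\lambda$, so $\lambda\le2a(w)/t$. Therefore
\[
 \widehat{\vol}(x,X,\Delta)=\inf_w a(w)^d\vol(w)\ge(t/2)^dL^d.
\]
At a general point the left side is $d^d$. At any point, the Cartier index of an integral divisor is at most $d^d/\widehat{\vol}(x,X,\Delta)$ by \cite[Corollary~1.4]{XZ}.
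\end{proof}

\begin{prop}[Boundedness of an ample model]\label{prop:ample-model}
In Setup~\ref{setup}, let $P$ be an integral divisor with $\vol(P)\ge1$ and $\alpha(P+H)>t$, for a fixed rational $t>0$. Then $P$ has an ample model $X_0$ over $Z$. If $P_0$ is the transform of $P$, there are bounded positive integers $l,c$ such that $L=l(P_0+cH)$ is very ample, $L^d$ is bounded, and $L-H$ is ample.
\end{prop}
\begin{proof}
For $0\le D\sim_\Q P+H$, the pair $(X,B+tD,\bM)$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $N+t(P+H)$. Its ample model $X_0$ over $Z$ exists by (b) and is the ample model of $P$. The pair $(X_0,B_0,\bM)$ is crepant to $(X,B,\bM)$, and $(X_0,B_0+tD_0,\bM)$ is klt. Every $0\le D_0\sim_\Q P_0+H$ arises in this way, so $\alpha(P_0+H)\ge t$.

By (c), $N+t(P_0+H)+2dH$ is nef. Hence $P_0+(c-2)H$ is nef for a bounded integer $c\ge2$. Since $P_0$ is ample over $Z$, the divisor $P_0+(c-1)H$ is ample. Put $L_0=P_0+cH$. Then $L_0^d\ge1$ and $L_0\preceq c(P_0+H)$, so Lemma~\ref{lem:index} bounds $L_0^d$ and the Cartier index of $L_0$. As $L_0-N$ is ample, Lemma~\ref{lem:perturb} gives a klt pair $(X_0,\Delta)$ with $L_0-(K_{X_0}+\Delta)$ ample. A bounded multiple of $L_0$ is then very ample by \cite[Theorem~1.1 and Lemma~1.2]{Kol}.
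\end{proof}

\section{Thresholds from degrees over a curve}\label{sec:thresholds}

We first extend Theorem~\ref{thm:jiao} to sub-pairs on smooth varieties of bounded degree. The reduction to projective space by a projection that is \'etale at a chosen point comes from \cite{BirBAB}. A different transfer of Jiao's estimates through finite maps appears in \cite{BDY}. The positive part of a divisor $\Gamma$ is denoted by $\Gamma^+$.

\begin{prop}[Sub-pairs with bounded positive part]\label{prop:signed}
Fix $d\ge2$, $k$ and $\eps$. Let $Y$ be smooth projective of dimension $d$, and let $H_Y$ be very ample. Let $(Y,\Gamma)$ be a rational $\eps$-lc sub-pair with $H_Y^d\le k$ and $\Gamma^+\cdot H_Y^{d-1}\le k$. There is a uniformly positive $\delta$ such that $a(E,Y,\Gamma)\ge\delta\,a(E,Y,0)$ for all $E$.
\end{prop}
\begin{proof}
Suppose first that $(Y,H_Y)=(\Pj^d,\cO(1))$; here we follow \cite[Proposition~2.14]{Jiao}. Let $(W,\Gamma_W)$ be a crepant log resolution. The pair $(W,\Gamma_W^+)$ is $\eps$-lc, and so is its minimal model $g\colon(V,\Gamma_V)\to\Pj^d$. We have $g_*\Gamma_V=\Gamma^+$ and $K_V+\Gamma_V\ge g^*(K_{\Pj^d}+\Gamma)$. Thus $a(E,\Pj^d,\Gamma)\ge a(E,V,\Gamma_V)$, and Theorem~\ref{thm:jiao} applies.

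In general, fix $E$ and a closed point $y$ of its center. Take $d$ general members of $|H_Y|$ through $y$, and one general member. They define a finite morphism $\tau\colon Y\to\Pj^d$. By Bertini's theorem, $\tau$ is \'etale over $o=\tau(y)$, and $\tau^{-1}(o)\cap\Supp\Gamma\subseteq\{y\}$. Over a small analytic neighborhood of $o$, only the sheet through $y$ can meet $\Gamma$. Hence $\tau^*\tau_*\Gamma=\Gamma$ near $y$, and $(\Pj^d,\tau_*\Gamma)$ is $\eps$-lc outside some hypersurface $S$ not containing $o$.

For large $j$, the sub-pair $(\Pj^d,\Gamma')$ with $\Gamma'=\tau_*\Gamma-jS$ is $\eps$-lc everywhere. Indeed, on a fixed log resolution, each of the finitely many divisors with log discrepancy less than $\eps$ has its center in $S$. Moreover $\deg\Gamma'^+\le k$. Apply the first case to $\Gamma'$ and the restriction of $\ord_E$ to $\C(\Pj^d)$. At the generic point of the center of $E$, the map $\tau$ is \'etale and $\tau^*\Gamma'=\Gamma$, so both log discrepancies are preserved.
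\end{proof}

\begin{prop}[A threshold bound on the total space]\label{prop:threshold}
In Setup~\ref{setup}, assume $n,z\ge1$ and fix $k$. Let $P$ be an integral divisor such that
\begin{enumerate}
\item $P$ is nef over $Z$ and $|P|$ defines a birational map;
\item $P|_{X_C}$ is nef for a general curve $C$;
\item $P^n\cdot H^z\le k$ and $P^{n+1}\cdot H^{z-1}\le k$.
\end{enumerate}
Then $\alpha(P+H)$ is uniformly positive.
\end{prop}
\begin{proof}
\emph{Step 1: a degree that is computed over a curve.}
Choose general sections $s_0,\dots,s_{n+1}$ of $\cO_X(P)$. Take a log resolution $p\colon W\to X$ to which $\bM$ descends, and on which $f$, $[s_0:\dots:s_n]$ and $[s_0:s_{n+1}]$ define a morphism
\[
 W\longrightarrow Z\times\Pj^n\times\Pj^1.
\]
This morphism is birational onto its image $\overline Y$, and $W\to Z\times\Pj^n$ is generically finite. Let $\xi,\xi'$ be the pullbacks of the hyperplane classes of $\Pj^n$ and $\Pj^1$, so that $p_*\xi,p_*\xi'\preceq P$. Put $\Theta=H+\xi$. A finite projection of $Z\times\Pj^n$ gives $\tau\colon W\to\Pj^d$ with $\tau^*\cO(1)=\cO_W(\Theta)$. For a divisor $G$ on $W$, or on a higher model, put $\deg G=G\cdot\Theta^{d-1}=\deg\tau_*G$. We claim that
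\begin{equation}\label{eq:degree}
 \deg G\text{ is bounded if $G|_{W_C}$ is nef for general $C$ and }p_*G\ll P+H.
\end{equation}
Since $\xi^{n+1}=H^{z+1}=0$, the class $\Theta^{d-1}$ is a combination of $H^{z-1}\xi^n$ and $H^z\xi^{n-1}$, with coefficients at most $2^d$. If $p_*G\preceq c(P+H)$, then
\[
 2^{-d}\deg G\le G\cdot\Theta^n\cdot H^{z-1}
 \le\vol\bigl((G+\Theta)|_{W_C}\bigr)
 \le(c+1)^{n+1}\vol\bigl((P+H)|_{X_C}\bigr).
\]
The last volume is at most $(n+2)k$ by (2) and (3). This proves \eqref{eq:degree}. In particular, $\Theta$, $\xi'$ and $p^*(P+H)$ have bounded degree.

\smallskip\noindent\emph{Step 2: the degree of the boundary.}
Apply Lemma~\ref{lem:perturb} to $(W,B_W,\bM)$ and $\Theta$. We obtain an $\eps/2$-lc sub-pair $(W,\Gamma)$ with
\begin{equation}\label{eq:Gamma}
 K_W+\Gamma\sim_\Q N+\eta\Theta,\qquad p_*\Gamma\ge0,\qquad a(E,W,\Gamma)\le a(E,X,B,\bM),
\end{equation}
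where $\eta\le1$. Passing to a higher crepant model, assume that it is log smooth. Let $(V,\Gamma_V)$ be a minimal model of $(W,\Gamma^+)$ over $\Pj^d$. By (c), $K_V+\Gamma_V+2d\Theta$ is nef. Let $G$ be its pullback to a common resolution. The pullback of $K_W+\Gamma^++2d\Theta$ exceeds $G$ by an effective divisor that is exceptional over $V$, and hence has degree zero. Since $p_*\Gamma^+=p_*\Gamma$, we get $p_*G\preceq(2d+2)(P+H)$. By \eqref{eq:degree}, $\deg(K_W+\Gamma^+)$ is bounded. Adjunction on the preimage of a general line in $\Pj^d$ gives $\deg K_W\ge-2-(d-1)\deg\Theta$. Thus $\deg\Gamma^+$ is bounded.

\smallskip\noindent\emph{Step 3: a bounded smooth model.}
Embed $Z$ by $|H|$. Then $\overline Y$ lies in a product of projective spaces of bounded dimension, and its degree $(\Theta+\xi')^d=\deg\Theta+d\deg\xi'$ is bounded. By boundedness of Chow varieties and noetherian induction, there is a resolution $Y\to\overline Y$ with a very ample divisor $H_Y$ such that $H_Y-\Theta$ is nef and the numbers $H_Y^d$ and $K_Y\cdot H_Y^{d-1}$ are bounded. We may assume that $W$ dominates $Y$. By \eqref{eq:Gamma}, the pushforward $(Y,\Gamma_Y)$ is crepant to $(W,\Gamma)$.

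Let $\tau_Y\colon Y\to\Pj^d$ be the induced morphism. A prime divisor contracted by $\tau_Y$ lies in the ramification divisor, whose class is $K_Y+(d+1)\Theta$. Any other prime divisor $T$ satisfies $T\le\tau_Y^*\tau_{Y*}T\sim(\deg T)\Theta$. As the coefficients of $\Gamma_Y$ are less than one,
\[
 \Gamma_Y^+\cdot H_Y^{d-1}\le K_Y\cdot H_Y^{d-1}+(d+1+\deg\Gamma^+)H_Y^d.
\]
Proposition~\ref{prop:signed} and \eqref{eq:Gamma} now give a uniformly positive $\delta$ with $a(E,X,B,\bM)\ge\delta\,a(E,Y,0)$ for all $E$.

\smallskip\noindent\emph{Step 4: the threshold.}
Let $0\le D\sim_\Q P+H$ and $D'=\tau_*p^*D$. By Step~1, $\deg D'$ is bounded. Curves contracted by $\tau$ are contracted over $Z$, so $p^*D$ is $\tau$-nef. The negativity lemma over the Stein factorization of $\tau$ gives $p^*D\le\tau^*D'$. The multiplicity of $\tau_Y^*D'$ at any point of $Y$ is at most its $H_Y$-degree, hence at most a bounded number $\mu>0$. So $(Y,\mu^{-1}\tau_Y^*D')$ is lc, and
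\[
 \ord_E(D)\le\ord_E(\tau_Y^*D')\le\mu\,a(E,Y,0)\le(\mu/\delta)\,a(E,X,B,\bM).\qedhere
\]
\end{proof}

\begin{cor}[Thresholds on the general fiber]\label{cor:fiber}
In Setup~\ref{setup}, assume that $X$ is $\Q$-factorial and $n\ge1$, and let $A$ be a polarization. Then $|m_0A|_F|$ defines a birational map for a bounded $m_0$. The number $\alpha(A|_F)$, computed for the induced generalized pair on $F$, is uniformly positive.
\end{cor}
\begin{proof}
The divisor $-K_F$ is $\Q$-Cartier and pseudo-effective, and $F$ is $\eps/2$-lc by Lemma~\ref{lem:perturb}. Theorem~\ref{thm:birkar}(1) gives $m_0$. Apply Proposition~\ref{prop:threshold} to $F\times\Pj^1\to\Pj^1$, with $P$ the sum of a fiber and the pullback of $m_0A|_F$.
\end{proof}

\section{Direct images and normalization by the determinant}\label{sec:determinant}

We now produce a divisor to which Proposition~\ref{prop:threshold} applies. The first lemma is a form of Viehweg's estimate for products \cite[Chapter~5]{Vie}.

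\begin{lem}[Thresholds on products]\label{lem:product}
For $i=1,2$, let $(F_i,\Delta_i)$ be a projective klt pair, and let $L_i$ be $\Q$-Cartier. Suppose that $(F_i,\Delta_i+D_i)$ is klt for all $0\le D_i\sim_\Q L_i$. Then, omitting pullbacks, $(F_1\times F_2,\Delta_1+\Delta_2+D)$ is klt for all $0\le D\sim_\Q L_1+L_2$.
\end{lem}
\begin{proof}
Write $jD$ as the divisor of a section $\sum_a\sigma_a\otimes u_a$, with the $\sigma_a$ linearly independent and the $u_a$ nonzero. Take a crepant log resolution $(F_2',\Delta_2')$ on which the base ideal of the $u_a$ is $\cO(-G)$, and on which $G$ and $\Delta_2'$ are supported in a reduced simple normal crossing divisor $\Sigma$. Since $G\le\operatorname{div}(u_1)$, the coefficients of $\Delta_2'+G/j$ are less than one.

The pullback of $D$ to $F_1\times F_2'$ is $G/j+D'$. On every fiber $F_1\times\{x\}$, the divisor $D'$ restricts to an effective divisor $\Q$-linearly equivalent to $L_1$. Apply inversion of adjunction \cite{KM,Kaw} successively to local coordinates on $F_2'$. It shows that $(F_1\times F_2',\Delta_1+D')$ is klt and that $(F_1\times F_2',\Delta_1+D'+\Sigma)$ is lc. A convex combination gives the assertion.
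\end{proof}

\begin{notation}[Fiber products]\label{not:products}
In the rest of this section we work in Setup~\ref{setup}, with $n,z\ge1$ and a polarization $A$. We assume that there are no $f$-exceptional divisors. Fix a rational $0<t<1$ with $\alpha(A|_F)>3t$ on general fibers.

Let $Z^\circ\subseteq Z$ be a smooth open set over which $f$ is flat, with complement of codimension at least two. We freely remove further subsets of codimension at least two. Let $U$ be the smooth locus of $f^{-1}(Z^\circ)$; its complement in $X$ has codimension at least two. The $s$-fold fiber product $U^s$ over $Z^\circ$ has projections $q_i$ and structure map $h$. It is integral and Gorenstein, with
\[
 K_{U^s}=\textstyle\sum_iq_i^*K_X-(s-1)h^*K_Z.
\]
If $G$ is integral and $\cG=f_*\cO_X(G)$ is locally free on $Z^\circ$, then flat base change gives $h_*\cO_{U^s}(\sum_iq_i^*G)=\cG^{\otimes s}|_{Z^\circ}$.

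A $\Q$-Cartier divisor on $X$ is \emph{generically free} if it is big and its stable base locus does not dominate $Z$. A sheaf is \emph{generically generated} if its global sections span its generic stalk. A \emph{twist} of $A$ is a divisor $L=A+f^*\Lambda$ with $\Lambda$ a $\Q$-Cartier $\Q$-divisor.
\end{notation}

\begin{lem}[Generic generation]\label{lem:generation}
Let $L$ be a twist of $A$, let $s\ge1$, and let $u\in\{0,t\}$. Suppose that $u\sum_iq_i^*L\sim_\Q D\ge0$ on $U^s$. If $G$ is an integral divisor and $G-uL-H$ is generically free, then $\bigl(f_*\cO_X(G+(z+1)H)\bigr)^{\otimes s}$ is generically generated on $Z^\circ$.
\end{lem}
\begin{proof}
Write $G-uL-H\sim_\Q G_1+G_2$ with $G_1$ ample and $G_2\ge0$. Let $\Delta_0$ be given by Lemma~\ref{lem:perturb} for $G_1$ and a small $\eta$. Choose a general $0\le G_3\sim_\Q(1-2\eta)(G_1+G_2)$ from a large multiple, and put $\Delta=\Delta_0+2\eta G_2+G_3$. Then
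\[
 G-uL-(K_X+\Delta)\sim_\Q\eta G_1+(H-N)
\]
is ample. Over the generic point of $Z$, adding $2\eta G_2+G_3$ lowers each log discrepancy by an arbitrarily small fraction of $a(E,X,B,\bM)$. We may therefore assume that $a(E,X,\Delta)\ge\frac13a(E,X,B,\bM)$ there. On a general fiber, the threshold $\alpha(A|_F)$ for $(F,\Delta|_F)$ then exceeds $t$. By Lemma~\ref{lem:product}, the pair $(F^s,\sum_iq_i^*\Delta+D)$ is klt; here $D$ is extended to $F^s$ by closure across a subset of codimension at least two.

Choose $T\in|K_Z+(z+1)H|$. On $U^s$ we have
\[
 K_{U^s}+\textstyle\sum_iq_i^*\Delta+D+(s-1)h^*T
 \sim_\Q\sum_iq_i^*(K_X+\Delta+uL)+(s-1)(z+1)H.
\]
Let $V$ be a resolution of the closure of $U^s$ in $X\times_Z\dots\times_ZX$, and let $\nu\colon V^\circ\to U^s$ be its part over $U^s$. The right side of the display is defined on all of $V$. Using the same rational function for the equivalence, write it as $K_V+\Gamma$, where $\Gamma|_{V^\circ}$ is the crepant pullback of the boundary on the left. Put $G_V=\sum_iq_i^*G$. Taking $V$ high enough, assume that $G_V$ and $\Gamma$ are supported in a simple normal crossing divisor. Set
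\[
 J=\lceil G_V-\Gamma\rceil+(s-1)(z+1)H.
\]
Then $J-K_V$ is the round-up of a divisor $\Q$-linearly equivalent to the nef and big divisor $\sum_iq_i^*(G-uL-K_X-\Delta)$. The absolute and relative Kawamata--Viehweg theorems give $H^i(Z,h_*\cO_V(J+jH))=0$ for $i>0$ and $j\ge0$. By Castelnuovo--Mumford regularity, $h_*\cO_V(J+zH)$ is globally generated.

On $V^\circ$ the divisor $G_V$ is Cartier and $\lceil-\Gamma\rceil\le K_{V^\circ}-\nu^*K_{U^s}$. The trace inclusion $\nu_*\omega_{V^\circ}\subseteq\omega_{U^s}$ thus gives an injection
\[
 h_*\cO_V(J)|_{Z^\circ}\longrightarrow\bigl(f_*\cO_X(G)\bigr)^{\otimes s}\otimes\cO_{Z^\circ}\bigl((s-1)(z+1)H\bigr).
\]
The horizontal coefficients of $\Gamma$ are less than one, so $\lceil G_V-\Gamma\rceil\ge\lfloor G_V\rfloor$ on the generic fiber. The injection is therefore an isomorphism at the generic point. Since $(s-1)(z+1)+z\le s(z+1)$, the lemma follows.
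\end{proof}

The next argument follows Popa and Schnell \cite{PS}.

\begin{lem}[A bounded twist suffices]\label{lem:twist}
Let $L$ be a twist of $A$. Suppose that, for some $s\ge1$, the divisor $\sum_iq_i^*L$ on $U^s$ is $\Q$-linearly equivalent to an effective divisor. Then $L+\lambda H$ is generically free for every rational $\lambda>(z+3)/t$.
\end{lem}
\begin{proof}
By (d), $L+\lambda H$ is semiample and big for large $\lambda$. Let $\mu$ be the infimum of the rational $\lambda$ for which the stable base locus of $L+\lambda H$ does not dominate $Z$. For $\lambda>\mu$, the divisor $L+\lambda H$ is a convex combination of an effective and a big divisor, so it is generically free. We may assume that $\mu$ is finite.

Fix $j\ge1$ such that $jL$ is Cartier and $f$-free. For $\lambda>\mu$ put $b=\lceil(j-t)\lambda\rceil+1$ and $G=jL+bH$. Then $G-tL-H$ is generically free, so Lemma~\ref{lem:generation} applies with $u=t$. Multiplying the tensor factors, we obtain sections of $s(G+(z+1)H)$ over $f^{-1}(Z^\circ)$ with no common zero on the generic fiber. They extend to $X$ because there are no $f$-exceptional divisors. Hence
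\[
 j\mu\le b+z+1\le(j-t)\lambda+z+3.
\]
Letting $\lambda\to\mu$ gives $t\mu\le z+3$.
\end{proof}

\begin{prop}[Normalization by the determinant]\label{prop:determinant}
In Notation~\ref{not:products}, assume that $X$ and $Z$ are $\Q$-factorial and that $|A|_F|$ defines a birational map. Let $R$ be the rank of $\cE=f_*\cO_X(A)$, and let $\Lambda$ be a Weil divisor representing $\det\cE$. Then $R$ is bounded. For a bounded positive integer $c$, the integral divisor
\[
 P=RA-f^*\Lambda+cH
\]
satisfies $\vol(P)\ge1$, and $\alpha(P+H)$ is uniformly positive.
\end{prop}
\begin{proof}
The image of $F$ under $|A|_F|$ is nondegenerate of dimension $n$ and degree at most $v$, so $R\le v+n$. The divisor $f^*\Lambda$ has integer coefficients, as it is Cartier on $U$. By Corollary~\ref{cor:fiber}, we may take $t$ uniformly positive. Fix a bounded integer $c_0>(z+3)/t$, and put $L=A-f^*\Lambda/R$.

\smallskip\noindent\emph{Step 1: the lower bound.}
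The inclusion $\det\cE\subset\cE^{\otimes R}$ over $Z^\circ$ defines a nonzero section of $\sum_iq_i^*A-h^*\Lambda=\sum_iq_i^*L$ on $U^R$. By Lemma~\ref{lem:twist}, $L+c_0H$ is generically free. Apply Lemma~\ref{lem:generation} with $s=1$, $u=0$ and $G=jR(L+c_0H)+H$. With $c=Rc_0+z+3$, it shows that $f_*\cO_X(jP-H)$ is generically generated on $Z$ for every $j\ge1$.

Taking $j=1$, we see that $|P|$ defines a birational map. In particular $\vol(P)\ge1$. Next take $j$ such that $jP$ is Cartier and $f$-free. On a general curve $C$, the vector bundle $f_*\cO_X(jP)|_C$ is generically generated, hence nef. Its pullback surjects onto $\cO_{X_C}(jP)$, so $P|_{X_C}$ is nef.

\smallskip\noindent\emph{Step 2: the upper bound.}
By adjunction, $X_C\to C$ satisfies Setup~\ref{setup} with the very ample divisor $H_C=zH|_C$, of degree $k\le zr$. It also satisfies Notation~\ref{not:products}, with the same $t$. The direct image of $\cO_{X_C}(A)$ is $\cE|_C$. Indeed, restriction to a general member of a free system preserves reflexivity, and a general hyperplane contains no associated point of $R^1f_*\cO_X(A)$; we use this $z-1$ times.

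Let $F$ be the fiber over a general point $x\in C$, and suppose that $L|_{X_C}-\lambda F$ is big for a rational $\lambda$. By Lemma~\ref{lem:twist} with $s=1$, the divisor $L|_{X_C}-\lambda F+c_0H_C$ is generically free. Choose an integer $b$ with
\[
 0<b-\Bigl((c_0+1)k-\lambda-\tfrac1R\deg\cE|_C\Bigr)\le1.
\]
Then $A|_{X_C}+bF-H_C$ is the sum of that divisor and the pullback of an ample divisor on $C$, so it is generically free. By Lemma~\ref{lem:generation}, $\cE|_C(bx+2H_C)$ is generically generated. Its degree is nonnegative, which gives $\lambda\le(c_0+3)k+1$.

Consequently $P|_{X_C}-\lambda'F$ is not big for some bounded integer $\lambda'>0$. By Siu's inequality,
\[
 P^{n+1}\cdot H^{z-1}\le(n+1)\lambda'(P|_F)^n\le(n+1)\lambda'R^nv.
\]
Also $P^n\cdot H^z\le R^nvr$. Proposition~\ref{prop:threshold} completes the proof.
\end{proof}

\section{Modifications of the base}\label{sec:base}

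In this section we work in Setup~\ref{setup}, with $n,z\ge1$, $X$ $\Q$-factorial, and a polarization $A$. We allow $f$-exceptional divisors, and $Z$ need not be $\Q$-factorial.

For a vertical prime divisor $E\subset X$, the restriction of $\ord_E$ to $\C(Z)$ is a positive multiple of $\ord_{\zeta_E}$ for a prime divisor $\zeta_E$ over $Z$. Every prime divisor on $Z$ arises in this way, and only finitely many $\zeta_E$ are exceptional over $Z$.

\begin{defn}[Adapted models]
A projective birational morphism $Z'\to Z$ is \emph{adapted} if $Z'$ is $\Q$-factorial and its prime divisors are exactly the $\zeta_E$.
\end{defn}

By Theorem~\ref{thm:birkar}(4), $(Z,B_Z,\bN)$ is $\delta$-lc with $\delta$ uniformly positive. By \eqref{eq:discriminant}, every $\zeta_E$ has log discrepancy at most one. Adapted models therefore exist by (a), and any two are isomorphic in codimension one. If $Z'$ is adapted and $Z'\to Z''$ is a contraction over $Z$, then the crepant boundary on $Z''$ is effective. Lemma~\ref{lem:crepant} gives a very ample divisor $H_{Z''}$ such that
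\begin{equation}\label{eq:base}
 H_{Z''}^z\text{ is bounded},\qquad H_{Z''}-H\text{ is ample},\qquad H_{Z''}\ll H.
\end{equation}
This includes the case $Z''=Z'$.

\begin{lem}[Lifting an adapted model]\label{lem:lift}
For each adapted model $Z'$ there are a small $\Q$-factorial modification $X\dashrightarrow X'$ over $Z$ and a contraction $g\colon X'\to Z'$ over $Z$ without exceptional divisors, such that the transform $A'$ of $A$ is nef over $Z'$.
\end{lem}
\begin{proof}
Take a log resolution $p\colon W\to X$ that maps to $Z'$ and to which $\bM$ descends. Put $\Gamma=p_*^{-1}B+(1-\eps/2)\Exc(p)$. Then $K_W+\Gamma+\bM_W\sim_\Q N+E$, where $E\ge0$ has support $\Exc(p)$. Choose $\lambda$ such that $A+\lambda H$ is semiample, and add $\eta p^*(A+\lambda H)$ to the nef part, for a rational $\eta>0$. By (b), the divisor $E+\eta p^*A$ has a good minimal model over $Z'$. The divisors contracted on this model are the components of the asymptotic fixed part $E_\eta$ of $E+\eta p^*A$ over $Z'$. Since $p^*A$ is semiample over $Z'$, we have $0\le E_\eta\le E$.

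Let $E'\ge0$ be a limit point of $E-E_\eta$ as $\eta\to0$. It is a limit of divisors $E-E_\eta+\eta p^*A$ that are movable over $Z'$. Hence it is nef on the very general curves of each prime divisor that are contracted over $Z'$. We use the general negativity lemma \cite[Lemma~3.3]{BirFlips}. For a contraction, it says that an effective divisor with this nefness property is zero, provided it is vertical and omits some prime divisor dominating each prime divisor of the target. Applied to $p$ over the locus where $Z'\to Z$ is an isomorphism, it shows that $E'$ is vertical over $Z'$. Every prime divisor of $Z'$ is dominated by a divisor of $X$, and such a divisor is not a component of $E'$. Applied to $W\to Z'$, the lemma therefore gives $E'=0$.

Thus $\Supp E_\eta=\Exc(p)$ for small $\eta$. The corresponding minimal model $X'$ is isomorphic to $X$ in codimension one, and $A'$ is nef over $Z'$. As $Z'$ is adapted, every vertical prime divisor of $X'$ dominates a divisor of $Z'$.
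\end{proof}

The pair $(X',B',\bM)$ is crepant to $(X,B,\bM)$. By \eqref{eq:base}, the fibration $g$ satisfies Setup~\ref{setup} with $H_{Z'}$ in place of $H$, and $A'$ is a polarization for it.

\begin{lem}[Nef divisors on an adapted model]\label{lem:decomposition}
Let $Z'$ be adapted and $D$ an integral divisor on $Z'$ that is nef over $Z$. There are bounded integers $I\ge1$ and $\rho\ge0$, free Cartier divisors $D_1,\dots,D_\rho\ll H$ on $Z'$, and integers $b_i\ge0$ such that
\[
 ID\sim_{\Q,Z}\textstyle\sum_{i=1}^\rho b_iD_i.
\]
No bound for the $b_i$ is asserted.
\end{lem}
\begin{proof}
Put $H'=H_{Z'}$. Lemma~\ref{lem:perturb} gives a $\delta/2$-lc pair $(Z',\Delta')$ with $K_{Z'}+\Delta'\sim_\Q N+\eta H$. By Lemma~\ref{lem:degree}, $-K_{Z'}\preceq(z+1)H'$, so $\Delta'\ll H'$. Theorem~\ref{thm:birkar}(2) shows that $\alpha(H')$ is uniformly positive for this pair. By Lemma~\ref{lem:index}, the Cartier index of $D$ is bounded.

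By \eqref{eq:base}, there is $0\le G\sim_\Q cH-H'$ with $c$ bounded. Since $G\ll H'$, the pair $(Z',\Delta'+t'G)$ is klt for a uniformly positive rational $t'$. Its log canonical divisor is $\Q$-linearly equivalent to $-t'H'$ over $Z$. Hence $\overline{NE}(Z'/Z)$ is spanned by finitely many curves $\ell$ with $H'\cdot\ell\le2z/t'$, and $\Q$-divisors that are nef over $Z$ are semiample over $Z$.

The relative Picard number $\rho=\rho(Z'/Z)$ is bounded, because $Z'$ lies in a bounded family. If $\rho=0$, there is nothing to prove. Otherwise the class of $D$ lies in a simplicial cone spanned by $\rho$ extremal rays of the relative nef cone. Each of these rays defines a contraction $Z'\to Z_i$ over $Z$. Let $D_i$ be the pullback of $H_{Z_i}$. It is free, $D_i\ll H$, and it spans the given ray, since it vanishes on the same face of $\overline{NE}(Z'/Z)$.

By Lemma~\ref{lem:degree}, the nonnegative integers $D_i\cdot\ell$ are bounded. Intersect the relation $D\equiv_Z\sum c_iD_i$ with $\rho$ independent curves $\ell$. Cramer's rule shows that the numbers $c_i\ge0$ have a bounded common denominator $I$. Finally, a numerically trivial divisor over $Z$ is semiample over $Z$, hence $\Q$-linearly trivial over $Z$.
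\end{proof}

\begin{lem}[Truncation of large coefficients]\label{lem:truncate}
Let $g\colon X'\to Z'$ be as in Lemma~\ref{lem:lift}. Let $G$ be a big $\Q$-divisor on $X'$ with $\alpha(G)>t$ for a rational $t>0$, and let $D_i$ be free Cartier divisors on $Z'$. For rational numbers $b_i\ge0$ and $\beta>2d/t$, the divisors
\[
 G+\textstyle\sum_ib_ig^*D_i\qquad\text{and}\qquad G+\sum_i\min\{b_i,\beta\}g^*D_i
\]
have the same ample model over $Z$.
\end{lem}
\begin{proof}
We may assume $G\ge0$. Put $J=\{i:b_i\ge\beta\}$. Let $Z'\to Z_J$ be the Stein factorization of the morphism defined by $Z'\to Z$ and the systems $|D_i|$ for $i\in J$. These $D_i$ descend to free Cartier divisors on $Z_J$, and their sum $D_J$ is ample over $Z$.

Add $t\sum_{i\notin J}b_ig^*D_i$ to the nef part of the klt pair $(X',B'+tG,\bM)$. Let $X_J$ be the ample model of the resulting pair over $Z_J$, and let $\Omega$ be its log canonical divisor on $X_J$. By (c), $\Omega+2dD_J$ is nef over $Z$. Since $\Omega$ is ample over $Z_J$, the divisor $\Omega+\lambda D_J$ is ample over $Z$ for every $\lambda>2d$. Hence $\Omega+t\sum_{i\in J}b_i'D_i$ is ample over $Z$ whenever all $b_i'\ge\beta$. Adding divisors pulled back from $Z_J$ does not change the effective exceptional difference between the pullbacks from $X'$ and from $X_J$ on a common resolution. So $X_J$ is the ample model over $Z$ of both divisors in the statement.
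\end{proof}

\section{Boundedness and consequences}\label{sec:boundedness}

\begin{prop}[The ample model of a polarization]\label{prop:main}
In Setup~\ref{setup}, assume $n,z\ge1$, and let $X_0$ be the ample model over $Z$ of a polarization $A$. Then $X_0$ has a very ample divisor $L$ such that $L^d$ is bounded and $L-H$ is ample. On the generic fiber, $L$ is a bounded positive multiple of the transform of $A$.
\end{prop}
\begin{proof}
Pass to a small $\Q$-factorialization of $X$. By Corollary~\ref{cor:fiber}, we may replace $A$ by a bounded multiple and assume that $|A|_F|$ defines a birational map. Neither operation changes $X_0$. Let $R=h^0(F,A|_F)$.

\smallskip\noindent\emph{Step 1: a movable divisor close to the determinant.}
Choose an adapted model $Z_1$, with $g_1\colon X_1\to Z_1$ and $A_1$ as in Lemma~\ref{lem:lift}. Put $H_1=H_{Z_1}$, and let $\Lambda$ represent $\det g_{1*}\cO_{X_1}(A_1)$. Apply Propositions~\ref{prop:determinant} and~\ref{prop:ample-model} to $g_1$. Since $A_1$ is semiample over $Z_1$, the map to its ample model is a morphism. We obtain bounded positive integers $l,c_1$ such that
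\[
 \xi=l(RA_1-g_1^*\Lambda+c_1g_1^*H_1)
\]
is Cartier, free and big, $\xi^d$ is bounded, and $\xi-g_1^*H_1$ is nef.

Choose $j,\lambda$ such that $j(A+\lambda H)$ is Cartier and free on $X$, and its transform on $X_1$ is Cartier. The base locus of this transform has codimension at least two. Let $S$ be an intersection of $n$ general members of $|\xi|$. It meets that base locus in codimension at least two in $S$. The map $S\to Z_1$ is generically finite, of degree $e\le\xi^d$. The class $g_{1*}(\xi\cdot S)$ is represented by an effective integral divisor $T$ with $T\cdot H_1^{z-1}\le\xi^d$. Put
\[
 T'=T-elc_1H_1,\qquad D=el\Lambda+T'.
\]
Lemma~\ref{lem:degree} and \eqref{eq:base} give $\pm T'\ll H$. By the projection formula, $D\sim_\Q lR\,g_{1*}(A_1\cdot S)$.

Given a prime divisor $\zeta\subset Z_1$, a general member of $|j(A_1+\lambda H)|$ contains none of the finitely many prime divisors of $S$ that dominate $\zeta$. Restrict it to $S$ and push forward. This shows that $D$ is $\Q$-linearly equivalent over $Z$ to an effective divisor not containing $\zeta$.

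\smallskip\noindent\emph{Step 2: normalization on a second adapted model.}
The proof of Lemma~\ref{lem:decomposition} shows that $Z_1$ is of Fano type over $Z$. We can therefore run a terminating $D$-MMP over $Z$ \cite[Corollary~1.3.2]{BCHM}. By Step~1, it consists of flips and ends with an adapted model $Z'$ on which $D$ is nef over $Z$. We keep the letters $D,\Lambda,T'$ for their transforms; the relations $\pm T'\ll H$ persist.

Take $g\colon X'\to Z'$ as in Lemma~\ref{lem:lift}, and put $H'=H_{Z'}$. The maps $X_1\dashrightarrow X'$ and $Z_1\dashrightarrow Z'$ are small, so $g_{1*}\cO_{X_1}(A_1)$ and $g_*\cO_{X'}(A')$ agree at every point of codimension one. Thus $\Lambda$ also represents $\det g_*\cO_{X'}(A')$. Proposition~\ref{prop:determinant} gives a bounded $c'$ such that $P'=RA'-g^*\Lambda+c'g^*H'$ has $\vol(P')\ge1$ and $\alpha(P'+g^*H')$ uniformly positive. For an integer $c''$, consider the integral divisor
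\[
 G=elRA'-g^*D+c''H=elP'+g^*(c''H-T'-elc'H').
\]
Since $\pm T'\ll H$ and $H'\ll H\preceq H'$, we can choose $c''$ positive and bounded so that
\begin{equation}\label{eq:G}
 P'\preceq G\ll P'+g^*H'.
\end{equation}

\smallskip\noindent\emph{Step 3: recovering the ample model.}
Write $ID\sim_{\Q,Z}\sum_ib_iD_i$ as in Lemma~\ref{lem:decomposition}. Then
\[
 IelRA'\sim_{\Q,Z}IG+\textstyle\sum_ib_ig^*D_i,
\]
and the ample model of this divisor over $Z$ is $X_0$. By \eqref{eq:G}, $\alpha(IG)$ is uniformly positive. Lemma~\ref{lem:truncate} gives a bounded integer $\beta$ such that
\[
 P=IG+\textstyle\sum_i\min\{b_i,\beta\}g^*D_i
\]
also has ample model $X_0$ over $Z$. This divisor is integral, and it differs from $IelRA'$ by a vertical divisor. By \eqref{eq:G} and $D_i\ll H$, we have $\vol(P)\ge1$ and $P+H\ll P'+g^*H'$. Hence $\alpha(P+H)$ is uniformly positive. Proposition~\ref{prop:ample-model}, applied to $X'\to Z$ and $P$, gives $L$.
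\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:polarization}]
If $z=0$, replace $f$ by $X\times\Pj^1\to\Pj^1$, and at the end restrict $L$ to a general fiber. So assume $z\ge1$.

Write the equivalence in (1) as an equality of divisors, using finitely many principal divisors and Cartier divisors on $Z$. It is a system of rational linear equations in their coefficients and in those of $B$ and $\bM$. Replace the coefficients by a nearby rational solution. The log discrepancies on a fixed log resolution vary continuously. We may thus assume that the pair is rational and $\eps/2$-lc, that the equivalence is $\Q$-linear, and that $N\cdot H^{z-1}\le r+1$.

By (c), $N+2dH$ is nef. Its degree is bounded, so Lemma~\ref{lem:degree} makes $cH-N$ ample for a bounded integer $c$. After replacing $H$ by $cH$, we are in Setup~\ref{setup}.

If $n=0$, Lemma~\ref{lem:crepant} gives $L$. Otherwise, (d) gives a birational morphism $X\to X_0$ to the ample model of $A$ over $Z$. Proposition~\ref{prop:main} provides a very ample divisor $L_0$ on $X_0$. If $A$ is ample over $Z$, then $X=X_0$, and $L=L_0$ proves Theorem~\ref{thm:polarization}. In general, $X\to X_0$ satisfies Setup~\ref{setup} with $L_0$ in place of $H$, and Lemma~\ref{lem:crepant} gives $L$. The graph of $f$ has degree $(L+f^*H)^d\le2^dL^d$, so the morphisms are bounded as well.

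For the last assertion, return to the original real coefficients. Adjunction on a curve section gives $K_X\cdot L^{d-1}\ge-2-(d-1)L^d$, and $\bM_X\cdot L^{d-1}\ge0$. The divisor $cH-N$ is nef, being a limit of the ample divisors obtained from the rational approximations. Hence $f^*N\cdot L^{d-1}$ is bounded, and so is $B\cdot L^{d-1}$. The degree of $\Supp\Delta$ is at most $\delta^{-1}B\cdot L^{d-1}$, which proves log boundedness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:variants}]
For (1), apply Theorem~\ref{thm:main} with $N=H$ and with $\bM$ represented by $f^*H-(K_X+B)$.

For (2), pass to rational coefficients and to Setup~\ref{setup} as above, and take a small $\Q$-factorialization. Since $A$ is big over $Z$, there is $0\le D\sim_{\Q,Z}A$. Applying (b) to $(X,B+\eta D,\bM)$ for small $\eta>0$ gives the ample model $X_0$ of $A$ over $Z$. The pair on $X_0$ is crepant to $(X,B,\bM)$, and the volume of $A$ on the general fiber is unchanged. Theorem~\ref{thm:main} therefore applies to $X_0$. The divisors contracted by $X\dashrightarrow X_0$ have log discrepancy at most one. By (a), they are the exceptional divisors of a morphism $X''\to X_0$. This $X''$ is isomorphic to $X$ in codimension one, and it is bounded by Lemma~\ref{lem:crepant}.
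\end{proof}

\begin{rem}[Small coefficients cannot be avoided]\label{rem:halphen}
Let $S_j$ be a Halphen surface of index $j\ge2$ whose fibers are all irreducible. It is the blowup of $\Pj^2$ at nine points, so these surfaces carry ample divisors of bounded degree. If $C\in|-jK_{S_j}|$ is a smooth fiber, then $(S_j,C/j)$ is a $1/2$-lc Calabi--Yau pair.

Any effective divisor numerically equivalent to $-K_{S_j}$ has the form $c_0C_0+\sum_{i\ge1}c_iC_i$. Here $jC_0$ is the multiple fiber, the $C_i$ are other fibers, and $c_0+j\sum_{i\ge1}c_i=1$. For a klt boundary we need $c_0<1$, so some coefficient lies in $(0,1/j]$. No fixed finite or DCC set of coefficients serves all $j$. Taking products with an elliptic curve and with a fixed smooth base gives fibrations as in Theorem~\ref{thm:main} with irregular fibers and the same property.
\end{rem}

\end{document}
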